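# The computational cost of the Fermi polaron: one mobile impurity is as hard as the Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case complexity of the lattice Fermi polaron, a single mobile impurity in an ideal Fermi gas. On the square lattice, with uniform hopping, any fixed mass ratio, any fixed non-zero contact interaction and a spin-independent potential, the ground-state energy is QMA-complete. The proof shows that one impurity suffices to reproduce the energy of the Hubbard model on an arbitrary graph. On general graphs we show that the energy is NP-hard even at constant precision and in the absence of a sign problem. We end by showing that, under the gap exponential time hypothesis, the cost of diagrammatic Monte Carlo for the polaron partition function is optimal up to the constant in the exponent. That cost is polynomial in the volume and exponential in the inverse temperature.

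## 1. Introduction

Quantum Monte Carlo methods replace an exponentially large Hilbert space by a sampling problem. For fermions the sampled weights generally change sign, and Troyer and Wiese showed that a generic solution of this sign problem would solve NP-hard problems [2]. Their argument concerns a frustrated spin system, and leaves room for efficient methods for particular fermionic models.

Pollet's review [1] presents the Fermi polaron as a leading example of such a model. The bath is non-interacting and there is only one impurity. Diagrammatic Monte Carlo gives precise energies in spite of alternating signs [3], and a trial state with one or two particle-hole pairs comes remarkably close to them [4]. The review also stresses that the sign problem of diagrammatic methods does not grow with the volume.

Later work has reinforced this picture. Determinant algorithms reach much higher expansion orders [5], and simulations of the lattice polaron have found a constant sign [6]. Convergent diagrammatic series lead to polynomial complexity at fixed temperature [7]. For an impurity of fixed size that does not move, Bravyi and Gosset gave a quasi-polynomial algorithm for the ground-state energy [8], and polynomial algorithms are now known [9, 10]. It is natural to ask whether this tractability survives when the impurity is allowed to hop.

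We show that it does not. The mobile impurity problem is complete for QMA, the quantum analogue of NP, so it is as hard as the ground-state problem for an arbitrary local Hamiltonian.

The closest earlier hardness results concern the Hubbard model at half filling. Schuch and Verstraete proved QMA-hardness on the square lattice using site-dependent magnetic fields [11]. O'Gorman, Irani, Whitfield and Fefferman removed the fields at the price of an arbitrary weighted graph [12]. Both proofs use a repulsion that grows relative to the hopping with the system size, and both allow extensively many fermions of each spin. Childs, Gosset and Webb obtained uniform couplings for bosons on general graphs [13]. Our result needs no magnetic field, no bond disorder and no large interaction, and only one fermion has spin down.

We use the method of perturbative gadgets [14], and the last step of our reduction follows Refs. [11, 12]. There are two new ingredients. A weak potential programs an arbitrary hopping matrix into the degenerate shell of a half-filled square box. A single delocalized impurity then supplies the interaction on every site of the simulated model.

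Sec. 2 treats the ground state on the square lattice. Sec. 3 turns to general graphs and finite temperature, where we give matching upper and lower bounds on the cost. We conclude in Sec. 4.

## 2. The Fermi polaron: square lattice

### 2.1 Model

Let $\Lambda\subset\mathbb Z^2$ be a rectangle with open boundaries, and consider

$$
H=-\sum_{\langle r,r'\rangle,\sigma}t_\sigma\,(c^\dagger_{r\sigma}c_{r'\sigma}+{\rm h.c.})+\sum_r V_r\,(n_{r\uparrow}+n_{r\downarrow})+U\sum_r n_{r\uparrow}n_{r\downarrow}. \tag{1}
$$

There are $N$ spin-up fermions, which form the bath, and exactly one spin-down fermion, the impurity. We set $t_\uparrow=1$ and $t_\downarrow=t$. The rational numbers $t>0$ and $U\neq0$ are fixed once and for all, and $t=1$ is the ordinary Hubbard model. We write $E(\cdot)$ for the lowest eigenvalue.

The *polaron problem* has as input $\Lambda$, $N$, a potential bounded by a polynomial in $|\Lambda|$, and two thresholds separated by at least $1/{\rm poly}(|\Lambda|)$. One must decide whether $E(H)$ lies below the lower threshold or above the upper one.

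The model to be simulated is the repulsive Hubbard model with an arbitrary real symmetric $n\times n$ hopping matrix $T$,

$$
H_T=\sum_{j,k,\sigma}T_{jk}f^\dagger_{j\sigma}f_{k\sigma}+\sum_j\left(f^\dagger_{j\uparrow}f_{j\uparrow}-\tfrac12\right)\left(f^\dagger_{j\downarrow}f_{j\downarrow}-\tfrac12\right). \tag{2}
$$

It acts on the states with equally many up and down fermions. The diagonal of $T$ plays the role of a chemical potential.

**Theorem 1.** *Fix $t>0$ and $U\ne0$.*

*(a) Given $T$ and $0<\delta<1$, one can compute in time ${\rm poly}(n,\|T\|,1/\delta)$ a polaron Hamiltonian (1) on $4n\times(4n+5)$ sites, and numbers $C$ and $\kappa>0$, such that*

$$
|E(H)-C-\kappa E(H_T)|\le\kappa\delta .
$$

*The potential and $1/\kappa$ are bounded by ${\rm poly}(n,\|T\|,1/\delta)$.*

*(b) The polaron problem is QMA-complete.*

The construction has three parts. A square box of bath fermions provides the hopping. Small plaquettes, each with two orbitals at the Fermi level, provide the sites of the model (2). The impurity lives on a wire and makes virtual visits to the plaquettes. A visit is nearly resonant for only one occupation of the two orbitals, and this produces the interaction.

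### 2.2 Methods: eliminating high-energy states

All perturbative steps use the following standard form of the Feshbach–Schur reduction.

**Lemma 1.** *On $\mathcal P\oplus\mathcal P^\perp$ let*

$$
X=\begin{pmatrix}A&B^\dagger\\ B&D+R\end{pmatrix}
$$

*be Hermitian, with $D\ge\Delta>0$ and $\|A\|+\|B\|+\|R\|\le\Delta/2$. Then $E=E(X)$ satisfies*

$$
E=E\big(A-B^\dagger(D+R-E)^{-1}B\big), \tag{3}
$$

$$
|E-E(A)|\le 2\|B\|^2/\Delta, \tag{4}
$$

$$
\big|E-E(A-B^\dagger D^{-1}B)\big|\le\frac{2\|B\|^2}{\Delta^2}\Big(\|A\|+\|R\|+\frac{2\|B\|^2}{\Delta}\Big). \tag{5}
$$

*Proof.* The variational principle gives $E\le\|A\|$, so $D+R-E\ge\Delta/2$. The operator $X-E$ is positive semidefinite and singular. Hence so is its Schur complement, which is Eq. (3). Eq. (4) follows, and with it $|E|\le\|A\|+2\|B\|^2/\Delta$. The resolvent identity gives

$$
\|(D+R-E)^{-1}-D^{-1}\|\le2(\|R\|+|E|)/\Delta^2 ,
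$$

which proves Eq. (5). ∎

### 2.3 The open shell of a square box

Consider one spin-up particle on the box $\{1,\dots,L\}^2$ with zero potential, and put $\ell=L+1$. The eigenfunctions and energies are

$$
\frac2\ell\sin\frac{\pi kx}{\ell}\sin\frac{\pi k'y}{\ell},\qquad -4\cos\frac{\pi(k+k')}{2\ell}\cos\frac{\pi(k-k')}{2\ell},\qquad 1\le k,k'\le L .
$$

The $L$ modes with $k+k'=\ell$ span the zero-energy space $\mathcal Z_{\rm box}$. There are $L(L-1)/2$ negative levels. Every non-zero level has modulus at least $4\sin(\pi/2\ell)\sin(\pi/\ell)\ge8/\ell^2$.

Let $F:\mathcal Z_{\rm box}\to\mathbb R^L$ be the restriction to the bottom row, $(F\psi)_m=\psi(m,1)$.

**Lemma 2.** *The map $F$ is bijective, and $\|F\psi\|^2\ge8\|\psi\|^2/\ell^3$. Let $K$ be any real symmetric $L\times L$ matrix with $K_{mm'}=0$ for odd $m-m'$. Then there is an explicit potential $v$ on the box, with $|v_r|\le4\|K\|$, whose compression to $\mathcal Z_{\rm box}$ is $F^{\rm T}KF$.*

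*Proof.* The bottom rows of the $L$ zero modes are mutually orthogonal. Their squared norms are $(2/\ell)\sin^2(\pi k/\ell)\ge8/\ell^3$. This proves the first statement.

A zero mode obeys

$$
\psi(x,y+1)=-\psi(x-1,y)-\psi(x+1,y)-\psi(x,y-1),\qquad\psi(x,0)=0 .
$$

Write $\alpha=F\psi$. Induction on $y$ gives

$$
\psi(x,y)=(-1)^{y+1}(\alpha_{x-y+1}+\alpha_{x-y+3}+\dots+\alpha_{x+y-1})
$$

whenever $x-y+1\ge1$ and $x+y-1\le L$. Thus, for $m\le m'$ of equal parity,

$$
\psi(r_{mm'})=\pm(\alpha_m+\alpha_{m+2}+\dots+\alpha_{m'}),\qquad r_{mm'}=\Big(\frac{m+m'}2,\ \frac{m'-m}2+1\Big).
$$

On these sites set

$$
v(r_{mm'})=K_{m,m'}-K_{m-2,m'}-K_{m,m'+2}+K_{m-2,m'+2},
$$

where entries outside the matrix are zero. Set $v=0$ on all other sites.

Take $k\le k'$ of equal parity. The coefficient of $\alpha_k\alpha_{k'}$ in $\sum_rv_r\psi(r)^2$ is $2-\delta_{kk'}$ times the sum of $v(r_{mm'})$ over $m\le k$ and $m'\ge k'$ of that parity. This sum telescopes to $K_{kk'}$. Products of opposite parity do not occur. Hence $\sum_rv_r\psi(r)^2=\alpha^{\rm T}K\alpha$. ∎

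### 2.4 The impurity on a plaquette

Next consider the Hamiltonian (1) on a single plaquette. Two opposite corners $a,b$ have potential zero. The other two corners $d,u$ have potentials $-M$ and $+M$.

The spin-up levels are $-\omega,0,0,\omega$, with $\omega=\sqrt{M^2+4}$. The zero-energy space $\mathcal Z_{\rm pl}$ consists of the vectors with

$$
\psi_u=-\psi_d=(\psi_a+\psi_b)/M .
$$

Let $z$ and $z'$ be the projections of $|a\rangle$ and $|u\rangle$ onto $\mathcal Z_{\rm pl}$. They are linearly independent, because $\psi_a$ and $\psi_u$ determine $\psi$.

Without the impurity, the ground states have energy $-\omega$. The negative level is filled and the two zero modes are arbitrary. Let $S$ be the ground state with both zero modes empty if $U>0$, and with both filled if $U<0$.

**Lemma 3.** *Let $M$ be sufficiently large, depending only on $t$ and $U$. With the impurity on the plaquette and the number of bath fermions unrestricted, the ground state $\Phi$ is non-degenerate. Its energy is $-\omega+\epsilon_*$, with $\epsilon_*=-M+U+O(1/M)$. It has as many bath fermions as $S$, and $\gamma=\langle\Phi|c^\dagger_{d\downarrow}|S\rangle\neq0$.*

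*Proof.* Measure energies from $-2M+U$. Let $\mathcal P$ be spanned by the configurations with $d$ doubly occupied and $u$ empty. Every other configuration has diagonal energy at least $M-2|U|$.

The sectors with 0 or 4 bath fermions do not meet $\mathcal P$, and lie above $M-O(1)$. In each of the other three sectors we apply Lemma 1. Here $A=0$, $D$ is the diagonal energy, and $B$ and $R$ are hopping terms.

Since $E=O(1/M)$, the resolvent in Eq. (3) equals $D^{-1}-D^{-1}RD^{-1}+O(M^{-3})$. Each hop changes the number of particles on $\{d,u\}$ by one. Three hops therefore cannot lead from $\mathcal P$ back to $\mathcal P$, and the middle term does not contribute. Hence

$$
E=E(-B^\dagger D^{-1}B)+O(M^{-3}).
$$

Put $\varphi=c_{a\uparrow}+c_{b\uparrow}$. A bath fermion can hop to $u$, a bath fermion can leave $d$, or the impurity can leave $d$. These three processes give

$$
B^\dagger D^{-1}B=\frac{\varphi^\dagger\varphi}{M}+\frac{2-\varphi^\dagger\varphi}{M-U}+t^2\sum_{r=a,b}\Big(\frac{1-n_{r\uparrow}}{M-U}+\frac{n_{r\uparrow}}{M}\Big).
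$$

Therefore

$$
-B^\dagger D^{-1}B=-\frac{2+2t^2}{M-U}+\frac{U}{M(M-U)}\Big[\varphi^\dagger\varphi+t^2(n_{a\uparrow}+n_{b\uparrow})\Big].
$$

The bracket equals $0$ with one bath fermion. It has eigenvalues $t^2$ and $2+t^2$ with two, and equals $2+2t^2$ with three. So the sector of $S$ is lowest, by a margin $|U|t^2/M^2+O(M^{-3})>0$.

In that sector $\mathcal P$ is one-dimensional. By interlacing, the second eigenvalue is at least $M-O(1)$. As $M\to\infty$, both $\Phi$ and $c^\dagger_{d\downarrow}S$ tend, up to a phase, to the configuration spanning $\mathcal P$. Thus $|\gamma|\to1$. ∎

We now fix an integer $M$ for which Lemma 3 holds and

$$
\epsilon_*\le-4t-|U|-3. \tag{6}
$$

The quantities $\epsilon_*,\gamma,z,z'$ are then constants.

### 2.5 Application: simulating the Hubbard model with one impurity

We prove Theorem 1(a). Throughout, $p$ denotes a polynomial in $n$ and $\|T\|$ whose coefficients depend only on $t$ and $U$. It may increase from line to line. The parameter $g\le1/p$ is chosen at the end.

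**Layout.** Let $L=4n$, $\Lambda=\{1,\dots,L\}\times\{-4,\dots,L\}$ and $x_j=4j-3$. The following pattern has period four in $x$ and starts at $x=1$.

```
y = 1,...,L    o o o o o o o o ...    box
y =  0         B B # # B B # # ...
y = -1         a u # # a u # # ...    plaquettes j = 1,...,n
y = -2         d b # # d b # # ...
y = -3         B # # # B # # # ...
y = -4         o o o o o o o o ...    wire
```

Walls `#` have potential $g^{-8}$ and barriers `B` have potential $g^{-4}$. We call all other sites *low*. Each barrier has exactly two low neighbours. The barriers link $a_j$ to the box site $(x_j,1)$, $u_j$ to the box site $(x_j+1,1)$, and $d_j$ to the wire.

Let $G$ be a real symmetric $L\times L$ matrix with $1\le G\le p$ and $G_{mm'}=0$ for odd $m-m'$. Let $v$ be the potential of Lemma 2 for $K=G^{-1}$, and let $w$ be a potential on the plaquettes with $|w_r|\le p$. Both $G$ and $w$ are specified in Step 4. The low sites carry the following potentials:

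- On the box, $g^3v_r$.
- On each plaquette, the values of Sec. 2.4 plus $g^5w_r$.
- On the wire, $-M'-g^3$ with $M'=U-2t-\epsilon_*$, and an additional $-t$ at both ends.
- On every low neighbour of a barrier, an additional $g^4$.

The number of bath fermions is $N=L(L-1)/2+L+2n$. All operators below conserve it.

**Step 1: removing walls and barriers.** Let $\mathcal P$ consist of the states with all particles on low sites. Let $D\ge g^{-4}$ be the potential energy on walls and barriers. The blocks $A$, $B$ and $R$ have norm at most $p$, so the error in Eq. (5) is at most $pg^8$.

The walls contribute at most $pg^8$ to $B^\dagger D^{-1}B$. A barrier with low neighbours $r,r'$ contributes

$$
g^4\sum_\sigma t_\sigma^2\,(c_{r\sigma}+c_{r'\sigma})^\dagger(c_{r\sigma}+c_{r'\sigma}).
$$

Thus $|E(H)-E(H_0+H_1)|\le pg^8$. Here $H_0$ is the Hamiltonian of the disconnected box, plaquettes and wire at $g=0$, and

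$$
\begin{aligned}
H_1={}&g^3\sum_{\rm box}v_rn_r-g^3\sum_{\rm wire}n_r+g^5\sum_{\rm plaq.}w_rn_r\\
&+g^4\sum_{(r,r')}\Big[(1-t^2)(n_{r\downarrow}+n_{r'\downarrow})-\sum_\sigma t_\sigma^2(c^\dagger_{r\sigma}c_{r'\sigma}+{\rm h.c.})\Big].
\end{aligned}
$$

We have written $n_r=n_{r\uparrow}+n_{r\downarrow}$, and $(r,r')$ runs over the pairs linked by a barrier.

**Step 2: the ground space of $H_0$.** For the moment, leave the number of bath fermions free. Eq. (6) gives $M'\ge3$, so all bath levels of the wire lie at or below $-1$. Without the impurity, the wire is therefore completely filled. The energy needed to add the impurity depends on where it goes.

- In the box it is at least $-4t-|U|\ge\epsilon_*+3$.
- On a plaquette its minimum is $\epsilon_*$, attained only in the state $\Phi$ and separated from the other states by a constant gap.
- On a wire with at least one hole it is at least $(M'-2)+(-M'-2t)-|U|\ge\epsilon_*+1$.
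- On the filled wire, the impurity Hamiltonian is $\epsilon_*$ plus $t$ times the graph Laplacian of a path. Its ground state is uniform, has energy $\epsilon_*$, and has a gap of at least $4t/L^2$.

The ground space of $H_0$ is consequently $\mathcal E=\mathcal E_0\oplus\mathcal E_1\oplus\dots\oplus\mathcal E_n$. In $\mathcal E_0$ the impurity is uniform on the wire. In $\mathcal E_j$, plaquette $j$ is in the state $\Phi$. In every case the wire is filled. The box and the plaquettes without the impurity have their negative levels filled, their positive levels empty and their zero modes arbitrary. The gap above $\mathcal E$ is at least $1/p$.

Now restrict to $N$ bath fermions. Since $\|H_1\|\le pg^3$, Eq. (4) gives

$$
|E(H_0+H_1)-E(H_0)-E(H_2)|\le pg^6,
$$

where $H_2$ is the compression of $H_1$ to $\mathcal E$.

**Step 3: virtual visits.** By Lemma 2, the terms of order $g^3$ in $H_2$ equal a constant plus

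$$
D=g^3\Big(\mathcal N+\sum_{j=1}^n1_{\mathcal E_j}\Big).
$$

Here $\mathcal N$ is the second quantization of $F^{\rm T}G^{-1}F$ on the zero modes of the box. The projectors appear because the wire potential $-g^3$ acts on the impurity only in $\mathcal E_0$. We drop the constant.

Lemma 2 also gives $F^{\rm T}G^{-1}F\ge1/p$. So the kernel $\mathcal P$ of $D$ is the part of $\mathcal E_0$ in which the zero modes of the box are empty, and $D\ge g^3/p$ on its complement. By our choice of $N$, the space $\mathcal P$ describes $n$ fermions in the $2n$ zero modes of the plaquettes.

The remaining terms of $H_2$ have norm at most $pg^4$. The error in Eq. (5) is therefore at most $pg^6$.

On $\mathcal P$ the hopping across barriers has zero compression, and the term proportional to $1-t^2$ is a constant. Up to a constant, $A=g^5\mathcal W$, where $\mathcal W$ is the second quantization of $w$ compressed to the plaquette zero modes.

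Within $\mathcal E$, exactly two processes lead out of $\mathcal P$. They have orthogonal final states, which $D$ does not mix.

*A bath fermion moves from a plaquette into a zero mode of the box.* Let $c(z_j)$ and $c(z'_j)$ annihilate the vectors $z$ and $z'$ on plaquette $j$. The projection of the box site $(m,1)$ onto $\mathcal Z_{\rm box}$ is $F^{\rm T}|m\rangle$, and

$$
F(F^{\rm T}G^{-1}F)^{-1}F^{\rm T}=G .
$$

Since $G$ does not couple odd and even columns, the contribution to $B^\dagger D^{-1}B$ is $g^5\mathcal G$, with

$$
\mathcal G=\sum_{j,k}\Big[G_{x_j,x_k}\,c^\dagger(z_j)c(z_k)+G_{x_j+1,x_k+1}\,c^\dagger(z'_j)c(z'_k)\Big].
$$

*The impurity moves from the wire to plaquette $j$.* The final state lies in $\mathcal E_j$ only if the plaquette had as many bath fermions as $\Phi$, that is, if it was in the state $S$. The amplitude is then $-g^4t^2\gamma/\sqrt L$, and the energy denominator is $g^3$. The contribution is $g^5J\,\Pi_j$, where

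$$
J=t^4|\gamma|^2/L
$$

and $\Pi_j$ projects plaquette $j$ onto $S$.

Collecting Steps 1 to 3, we obtain

$$
E(H)={\rm const}+g^5\,E\Big(\mathcal W-\mathcal G-J\sum_j\Pi_j\Big)+O(pg^6). \tag{7}
$$

**Step 4: choosing the couplings.** Let $\hat z,\hat z'$ be the unit vectors along $z,z'$, and let $\zeta>0$ be the sine of the angle between them. The matrix $\hat z\hat z^{\rm T}-\hat z'\hat z'^{\rm T}$ has eigenvalues $\pm\zeta$. We use its eigenvectors as the two orbitals of each plaquette, with operators $c_{j1},c_{j2}$. Set

$$
G_{x_j,x_k}=\rho\,\delta_{jk}-\frac{JT_{jk}}{\zeta\|z\|^2},\qquad G_{x_j+1,x_k+1}=\rho\,\delta_{jk}+\frac{JT_{jk}}{\zeta\|z'\|^2},
$$

and $G_{mm'}=\rho\,\delta_{mm'}$ for all other entries. A choice $\rho\le p$ makes $G\ge1$. Then

$$
-\mathcal G=J\sum_{j,k}T_{jk}(c^\dagger_{j1}c_{k1}-c^\dagger_{j2}c_{k2})-\rho\sum_j\big[c^\dagger(z_j)c(z_j)+c^\dagger(z'_j)c(z'_j)\big].
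$$

The projector $\Pi_j$ equals $(1-n_{j1})(1-n_{j2})$ for $U>0$ and $n_{j1}n_{j2}$ for $U<0$. In both cases

$$
-J\Pi_j=-J(n_{j1}-\tfrac12)(n_{j2}-\tfrac12)+\tfrac J2\,{\rm sgn}(U)\,(n_{j1}+n_{j2})+{\rm const}.
$$

Take $w=\rho$ on the sites $a_j$ and $u_j$, and add $-\frac J2\,{\rm sgn}(U)$ on all four sites of every plaquette. Then $\mathcal W$ cancels the unwanted one-body terms in the last two equations. Up to a constant, the operator in Eq. (7) becomes

$$
J\Big[\sum_{j,k}T_{jk}(c^\dagger_{j1}c_{k1}-c^\dagger_{j2}c_{k2})-\sum_j(n_{j1}-\tfrac12)(n_{j2}-\tfrac12)\Big].
$$

The particle-hole transformation $f_{j\uparrow}=c_{j1}$, $f_{j\downarrow}=c^\dagger_{j2}$ turns the bracket into $H_T-{\rm tr}\,T$. It maps the sector with $n$ fermions onto the sector with equally many up and down fermions. Hence

$$
|E(H)-C-g^5J\,E(H_T)|\le pg^6 .
$$

Since $J\ge1/p$, the choices $\kappa=g^5J$ and $g=\delta/p$ give the claimed bound.

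The constant $C$ and the potential are obtained from one-particle matrices and from the plaquette problem, which has fixed size. They can be computed to any inverse-polynomial accuracy in polynomial time. Rounding the potential to accuracy $g^6/|\Lambda|$ changes $E(H)$ by $O(g^6)$. This proves Theorem 1(a). ∎

### 2.6 Application: QMA-completeness and the sign problem

We now prove Theorem 1(b). The problem is in QMA, because $H$ is a two-body fermionic Hamiltonian with polynomially bounded coefficients [15]. The verifier measures the two particle numbers and then estimates the energy.

For hardness we use a theorem of Piddock and Montanaro [16], in the form stated in Ref. [12]. It is QMA-hard to find, to inverse-polynomial precision, the ground-state energy of

$$
\sum_{j<k}J_{jk}\,\mathbf S_j\cdot\mathbf S_k
$$

for $n$ spins $\frac12$ with $0\le J_{jk}\le{\rm poly}(n)$. After adding a free spin if necessary, $n$ is even. By spin symmetry there is then a ground state with $S^z=0$.

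The remaining step is the usual superexchange argument [11, 12]. Put $T_{jj}=0$ and $T_{jk}=T_{kj}=\eta\sqrt{J_{jk}}/2$. The interaction part of $H_T+n/4$ is half the number of sites that are empty or doubly occupied. Lemma 1, with $\mathcal P$ the singly occupied states, gives

$$
E(H_T)=-\frac n4+\eta^2E\Big(\sum_{j<k}J_{jk}(\mathbf S_j\cdot\mathbf S_k-\tfrac14)\Big)+O(\eta^3\,{\rm poly}(n)).
$$

We choose $\eta$, and then $\delta$ in part (a), inverse-polynomially small. The polaron energy then determines the Heisenberg energy to the required precision. ∎

Adding layers of wall sites gives the same theorem on the cubic lattice, since this affects only the error term in Step 1.

There are two consequences for numerical methods.

- **The sign problem cannot be removed in general.** Suppose a polynomial-time transformation mapped every polaron Hamiltonian (1) to a local Hamiltonian with non-positive off-diagonal elements, preserving the ground-state energy to any requested inverse-polynomial accuracy. The latter problem lies in the classical class AM [17]. This would imply ${\rm QMA}\subseteq{\rm AM}$.
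- **No efficient classical ansatz is always accurate.** Suppose a family of trial states had descriptions of polynomial length and energies computable in polynomial time, and always reached any requested inverse-polynomial accuracy. This would imply ${\rm QMA}={\rm NP}$. The statement covers the states of Ref. [4] with any fixed number of particle-hole pairs, and sums of polynomially many Slater determinants.

## 3. The Fermi polaron: general graphs and finite temperature

### 3.1 Model

We now allow arbitrary real symmetric one-particle Hamiltonians $h_\uparrow$ and $h_\downarrow$, which may carry different potentials. The off-diagonal elements of $h_\downarrow$ are non-positive. The interaction is again $U\sum_rn_{r\uparrow}n_{r\downarrow}$, with a fixed $U\neq0$. There is one impurity, and the bath is grand canonical, with its chemical potential included in $h_\uparrow$. Let $Z={\rm Tr}\,e^{-\beta H}$.

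The lower bound on the cost uses the randomized gap exponential time hypothesis, Gap-ETH [18]. It states that there are $c,\eta>0$ for which the following task cannot be done in time $O(2^{cn})$. Given a 3-SAT formula with $n$ variables and $O(n)$ clauses, distinguish the satisfiable case from the case where every assignment violates a fraction $\eta$ of the clauses.

**Theorem 2.** *Fix $U\neq0$.*

*(a) With probability at least $3/4$, $Z$ can be estimated to relative error $\delta$ from $O(e^{4\beta|U|}\delta^{-2})$ samples. The expected cost of a sample is polynomial in the number of sites, $\beta$, $\|h_\sigma\|$ and $\log(1/\delta)$.*

*(b) There is a constant $\varepsilon_0>0$ such that approximating $E(H)$ within $\varepsilon_0$ is NP-hard. This holds for instances with $\|h_\sigma\|=O(1)$ and no sign problem, and also if the bath consists of hard-core bosons.*

*(c) Under Gap-ETH there is a constant $c>0$ such that no randomized algorithm estimates $Z$ within a factor of two on these instances in time $e^{c\beta}$ times a polynomial in the number of sites.*

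Part (a) is an elementary bound for the standard determinant expansion (cf. Ref. [5]). We include it because it shows that part (c) is sharp.

### 3.2 Methods: determinantal diagrammatic Monte Carlo

Let $Z_\uparrow=\det(1+e^{-\beta h_\uparrow})$ and $Z_\downarrow={\rm tr}\,e^{-\beta h_\downarrow}$. The expansion in $U$ reads

$$
\frac{Z}{Z_\uparrow Z_\downarrow}=\sum_{k\ge0}(-U)^k\int_{0<\tau_1<\dots<\tau_k<\beta}d^k\tau\sum_{r_1,\dots,r_k}P(r|\tau)\,\mathcal D(r,\tau).
$$

Here $P(r|\tau)$ is the probability that a free periodic impurity worldline visits $r_i$ at the times $\tau_i$. It is a normalized product of non-negative entries of the matrices $e^{-\tau h_\downarrow}$, and can be sampled one position at a time.

The factor $\mathcal D$ is the time-ordered expectation of $\prod_in_{r_i\uparrow}(\tau_i)$ in the free bath. By Wick's theorem it is a $k\times k$ determinant. Hölder's inequality for traces gives $|\mathcal D|\le1$.

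Draw the times from a Poisson process of rate $|U|$, and the positions from $P$. The estimator $Y=(-{\rm sgn}\,U)^k\mathcal D$ satisfies $|Y|\le1$ and

$$
\langle Y\rangle=e^{-\beta|U|}\frac{Z}{Z_\uparrow Z_\downarrow}\ge e^{-2\beta|U|}.
$$

The inequality holds because the interaction has norm at most $|U|$. Chebyshev's inequality now proves part (a). ∎

### 3.3 Application: a matching lower bound

We start from independent sets. There are constants $d_0$ and $\eta>0$ with the following property [19]. Given an integer $k$ and a graph with $n$ vertices and maximal degree $d_0$, it is NP-hard to decide whether its independence number $\alpha$ is at least $k$ or at most $k-\eta n$. The reduction from gapped 3-SAT has linear size. Under Gap-ETH the task therefore takes time $2^{\Omega(n)}$.

**The impurity.** Introduce one site for each vertex $v$, and one site $(v,e)$ for each edge $e$ at $v$. This gives $m\le(1+d_0)n$ sites. Let $\Gamma$ be the graph that joins $v$ to each $(v,e)$. It is a disjoint union of stars, so its adjacency matrix satisfies $\|A_\Gamma\|\le\sqrt{d_0}$.

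Let $s>0$ be a small constant. The impurity hops on $\Gamma$ with amplitude $-s$. Its on-site energy is $1$ for $U>0$ and $1+|U|$ for $U<0$. Including the interaction, this energy is $1+|U|\nu_r$, where $\nu_r=n_{r\uparrow}$ for $U>0$ and $\nu_r=1-n_{r\uparrow}$ for $U<0$.

We add one more site $o$. It has impurity energy zero and is joined to every other site with amplitude $-s/\sqrt m$. The bath has potential $|U|+1$ on $o$ and does not hop there, so $o$ contains no bath particle in the ground state.

The bath Hamiltonian $H_b$ on the other sites will have norm $O(s^2)$. Apply Lemma 1 with $\mathcal P$ the states in which the impurity is on $o$. We take $A=R=H_b$ and $D=1+|U|\nu-sA_\Gamma\ge\frac12$. With $\chi$ the uniform unit vector on $\Gamma$, this gives

$$
E(H)=E\big(H_b-s^2\langle\chi|D^{-1}|\chi\rangle\big)+O(s^4).
$$

All constants in the error terms are independent of $n$.

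Put $\theta=|U|/(1+|U|)$ and $\xi_r=n_{r\uparrow}-\frac12$. Since $(1+|U|\nu_r)^{-1}=1-\theta\nu_r$, expanding to first order in $s$ gives

$$
\langle\chi|D^{-1}|\chi\rangle=\frac1m\Big[q+2s\theta^2\sum_{\langle r,r'\rangle\in\Gamma}\xi_r\xi_{r'}\Big]+O(s^2).
$$

Here $q$ is an explicit affine function of the occupation numbers, with bounded coefficient on each site. The error is in operator norm.

**The bath.** Let $\lambda=\sqrt5/2-1$, and choose

$$
H_b=\frac{s^2}{m}\big(q+2s\theta^2H'\big),\qquad H'=-\sum_{e=\{v,v'\}}\big(c^\dagger_{(v,e)}c_{(v',e)}+{\rm h.c.}\big)+\lambda\sum_v(\deg v-2)\,n_v .
$$

The constant term of $q$ is only a known shift of the energy. Then

$$
E(H)=\frac{2s^3\theta^2}{m}\,E\Big(H'-\sum_{\langle r,r'\rangle\in\Gamma}\xi_r\xi_{r'}\Big)+O(s^4). \tag{8}
$$

The operator on the right can be diagonalized exactly. It conserves the set $I$ of occupied vertex sites. For fixed $I$, each edge $\{v,v'\}$ is an independent double well.

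The empty and the full double well have energies $\pm(\xi_v+\xi_{v'})/2\ge-\frac12$. With one particle the lowest energy is

$$
-\sqrt{1+(\xi_v-\xi_{v'})^2/4}\,.
$$

This equals $-1-\lambda$ if exactly one endpoint lies in $I$, and $-1$ otherwise.

Let $e(I)$ be the number of edges inside $I$, and $e_{\rm tot}$ the total number of edges. The number of edges leaving $I$ is $\sum_{v\in I}\deg v-2e(I)$. The lowest energy for given $I$ is therefore

$$
-e_{\rm tot}+2\lambda\,\big(e(I)-|I|\big).
$$

The minimum of $e(I)-|I|$ is $-\alpha$. Indeed, deleting one endpoint of each inner edge leaves an independent set with at least $|I|-e(I)$ vertices. Eq. (8) becomes

$$
E(H)=-\frac{2s^3\theta^2}{m}\,\big(e_{\rm tot}+2\lambda\alpha\big)+O(s^4).
$$

The energies in the two promised cases differ by at least

$$
\frac{4\lambda\theta^2\eta}{1+d_0}\,s^3-O(s^4).
$$

For a sufficiently small constant $s$ this exceeds a positive constant, which we call $3\varepsilon_0$. This proves NP-hardness.

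The bath hops only within disjoint pairs of sites. If partners are placed next to each other in the ordering of the modes, no fermionic signs arise. The matrix of $H$ is then the same for fermions and for hard-core bosons, and all its off-diagonal elements are non-positive. This completes the proof of part (b).

For part (c), note that the Hilbert space has dimension $(m+1)2^{m+1}$. Hence

$$
0\le E(H)+\beta^{-1}\ln Z\le\beta^{-1}\ln\big[(m+1)2^{m+1}\big].
$$

Take $\beta=C_0n$ with a large constant $C_0$. An estimate of $Z$ within a factor of two then determines $E(H)$ within $\varepsilon_0$. An algorithm with cost ${\rm poly}(m)\,e^{c\beta}$ would solve the independent-set problem in time ${\rm poly}(n)\,e^{cC_0n}$. For small enough $c$ this contradicts Gap-ETH. ∎

## 4. Conclusion

An ideal Fermi gas with a localized impurity can be solved in polynomial time [9, 10]. We have shown that the problem becomes QMA-complete once the impurity moves. This already happens on the square lattice with uniform hopping, for either sign of the interaction and for any fixed strength. In the worst case, the Hubbard model with one spin-down fermion is as hard as the full Hubbard model.

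At finite temperature, diagrammatic Monte Carlo does avoid an exponential dependence on the volume, as emphasized in Ref. [1]. Its cost is exponential in $\beta$ instead. Under Gap-ETH no classical algorithm can do better on general graphs, except for the constant in the exponent. This limit applies even to sign-free instances with a bosonic bath.

These are worst-case statements. The potentials in Theorem 1 are finely tuned and grow polynomially with the system size, and the lower bounds in Theorem 2 use a non-geometric graph. Neither theorem applies to the homogeneous resonant polaron, and neither questions the numerical results for it [3, 5]. They show that a general guarantee of efficiency must use more than the facts that the bath is free and the impurity is single. Whether the problem remains QMA-complete for bounded potentials is open.
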